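# A short resolvent proof of the equivalence of analytic and probabilistic harmonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Z.-Q. Chen proved that, for a symmetric Hunt process with a regular Dirichlet form, a locally bounded function satisfying two integrability conditions is harmonic in the martingale sense if and only if it is a weak solution. We give a short proof by comparing both properties with one resolvent equation. The proof makes no use of additive functionals, Lévy systems, time changes or extended Dirichlet spaces. It also shows that the second of Chen's two conditions can be dropped.

## 1. The theorem

### Setting

Let $E$ be a locally compact separable metric space and $m$ a Radon measure with full support. Let $X$ be an $m$-symmetric Hunt process, with filtration $(\mathcal M_t)$, whose Dirichlet form $(\mathcal E,\mathcal F)$ on $L^2(E;m)$ is regular. We assume neither irreducibility nor transience.

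Functions are nearly Borel and vanish at the cemetery $\partial$, and $X_\infty=\partial$. Elements of $\mathcal F$ are taken quasi-continuous, and "q.e." means outside a set of zero capacity. Put $\mathcal E_\alpha=\mathcal E+\alpha\langle\cdot,\cdot\rangle_{L^2(m)}$ and $\tau_B=\inf\{t>0:X_t\notin B\}$. For open $G$, put
$$\mathcal C(G)=\mathcal F\cap C_c(G),\qquad \mathcal F^G=\{f\in\mathcal F:f=0\text{ q.e. off }G\}.$$
We write $U\Subset G$ if $U$ is open and has compact closure contained in $G$.

The Beurling–Deny formula [CF, §4.3] states that, for $f,v\in\mathcal F$,
$$\mathcal E(f,v)=\tfrac12\mu^c_{\langle f,v\rangle}(E)+\tfrac12\iint (f(x)-f(y))(v(x)-v(y))\,J(dx,dy)+\int fv\,d\kappa. \tag{1}$$
The measure $J$ is symmetric. Neither $\kappa$ nor the marginals of $J$ charge sets of zero capacity. The measure $\mu^c_{\langle f,v\rangle}$ is bilinear in $(f,v)$ and vanishes on any open set on which $f$ or $v$ is constant.

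Fix an open set $D$. Let $u:E\to\mathbb R$ be locally bounded on $D$ and satisfy the tail condition
$$\iint_{U\times(E\setminus V)}|u(y)|\,J(dx,dy)<\infty\qquad\text{whenever }U\Subset V\Subset D. \tag{T}$$

We call $u$ *harmonic in $D$* if, for every $U\Subset D$, the process $u(X_{t\wedge\tau_U})$ is a uniformly integrable $\mathbf P_x$-martingale for q.e. $x\in U$.

We write $u\in\mathcal F^D_{\rm loc}$ if, on each $V\Subset D$, $u$ agrees q.e. with an element of $\mathcal F^D$. This incorporates the convention of [C] that such functions are taken quasi-continuous on $D$. For such $u$ and $v\in\mathcal C(D)$, the number $\mathcal E(u,v)$ is defined by the right side of (1), with the first term computed from local representatives of $u$. The proof of Lemma 2 shows that the integrals converge absolutely.

**Theorem.** *Let $u$ be locally bounded on $D$ and satisfy* (T).

*(i) The function $u$ is harmonic in $D$ if and only if*
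$$u\in\mathcal F^D_{\rm loc}\quad\text{and}\quad\mathcal E(u,v)=0\ \text{ for every }v\in\mathcal C(D). \tag{W}$$

*(ii) Suppose that, for every $U\Subset D$, $\mathbf P_x(\tau_U<\infty)>0$ for q.e. $x\in U$. Then $u$ is harmonic in $D$ if and only if, for every $U\Subset D$,*
$$u(X_{\tau_U})\in L^1(\mathbf P_x)\quad\text{and}\quad u(x)=\mathbf E_x[u(X_{\tau_U})]\qquad\text{for q.e. }x\in U. \tag{M}$$
*In that case* (M) *also holds for every nearly Borel set with compact closure in $D$.*

### Previous results

Chen [C, Theorem 2.11] proved this under the additional hypothesis
$$\mathbf 1_U\,\mathbf E_\cdot\big[((1-\phi_V)|u|)(X_{\tau_U})\big]\in\mathcal F^U_e\qquad\text{whenever }U\Subset V\Subset D. \tag{E}$$
Here $\phi_V\in\mathcal C(D)$ satisfies $\mathbf 1_V\le\phi_V\le1$, and $\mathcal F_e^U$ is the extended Dirichlet space of $\mathcal F^U$. A textbook account is in [CF, §6.7].

Chen's proof shows that $u-\mathbf E_\cdot[u(X_{\tau_U})]$ is an element of $\mathcal F^U_e$ of zero energy. It uses the Lévy system to write the contribution of long jumps as the Green potential of a smooth measure. It computes the energy of that potential by truncation, the Revuz correspondence and a time change. It then treats functions of zero energy by the Fukushima and Lyons–Zheng decompositions. The converse needs, in addition, a domination theorem for excessive functions.

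There are several extensions.

- Ma, Zhu and Zhu [MZZ] treat non-symmetric forms.
- Chen and Kuwae [CK] treat subharmonic functions. They assume (T) and (E) and build on Chen's proof.
- Kuwae, Lei and Marini [KLM] remove local boundedness, using a substitute for (E).
- Okazaki [O] treats harmonic maps by stochastic calculus, also working with (T) and (E).

### What is new

We compare both notions of harmonicity with the equation
$$u=\alpha R_\alpha u+H_\alpha u,\qquad \alpha>0, \tag{R}$$
where $R_\alpha$ is the resolvent of $X$ killed on leaving $U$ and $H_\alpha$ is the discounted exit distribution. This equation is the Laplace transform of $\mathbf E_x[u(X_{t\wedge\tau_U})]=u(x)$. It is also the weak equation tested against the functions $R_\alpha k$ (Lemma 2). The regularity of $u$ follows from it by expanding a square (Lemma 3).

In this argument the contribution of long jumps only has to be integrable. We never show that it has finite energy, and we never solve a uniqueness problem at $\alpha=0$. This removes all the tools listed above, together with hypothesis (E). To my knowledge the theorem has not previously been proved without (E). Section 5 shows that this is a strict improvement.

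Some ingredients are borrowed. Splitting $u$ into a near part in $\mathcal F$ and a far part is as in [C]. Formula (3) is a known formula of Ikeda–Watanabe type [IW], and its derivation from the form follows the idea of [FOT, §4.5]. Bounded approximation of test functions is also used in [KLM]. Identity (7) is the usual algebra behind non-local Caccioppoli inequalities; see [HKLS] for such inequalities. All these steps are proved below, and no result of [C] or its successors is used.

## 2. Notation and standard facts

Fix $U\Subset V\Subset D$. Write $\tau=\tau_U$ and $(k,l)=\int_U kl\,dm$, and note that $m(U)<\infty$. For $x\in U$ and $\alpha>0$, put
$$R_\alpha k(x)=\mathbf E_x\int_0^\tau e^{-\alpha t}k(X_t)\,dt,\qquad H_\alpha g(x)=\mathbf E_x[e^{-\alpha\tau}g(X_\tau)],$$
$$\rho_\alpha(x)=\mathbf E_x[e^{-\alpha\tau}]=1-\alpha R_\alpha1(x).$$
We extend $R_\alpha k$ by zero off $U$. Besides (1), we use the following textbook facts.

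**(F1) Approximation** [FOT, §§1.4, 2.1]. Each compact subset $K$ of an open set $G$ has a *cutoff* $\phi\in\mathcal C(G)$ with $\mathbf 1_K\le\phi\le1$. The space $\mathcal F$ is stable under truncation. If $f_n\to f$ in $\mathcal E_1$-norm, then a subsequence converges q.e. If also $|f|\le c$, then the truncations of $f_n$ at $\pm c$ converge to $f$ in $\mathcal E_1$-norm.

**(F2) The killed process** [FOT, §§1.3, 4.4]. The process $X^U$ killed at $\tau$ is $m$-symmetric. Its Dirichlet form is $(\mathcal E,\mathcal F^U)$, in which $\mathcal C(U)$ is $\mathcal E_1$-dense. For $k\in L^2(U)$, the function $R_\alpha k$ is a quasi-continuous element of $\mathcal F^U$, and
$$\mathcal E_\alpha(R_\alpha k,v)=(k,v)\qquad(v\in\mathcal F^U).$$
In particular, $k=0$ a.e. implies $R_\alpha k=0$ q.e. As $\alpha\to\infty$, $\alpha R_\alpha v\to v$ in $\mathcal E_1$-norm for $v\in\mathcal F^U$. For $w\in L^2(U)$, the quantity
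$$Q_\alpha(w)=\alpha(w,w-\alpha R_\alpha w)$$
increases to $\mathcal E(w,w)$ if $w$ has a version in $\mathcal F^U$, and to $\infty$ otherwise.

**(F3) Exceptional sets** [FOT, §§4.1, 4.2, 4.4; CF, Appendix A.2]. Let $N$ have zero capacity and let $f\in\mathcal F$. For q.e. starting point, almost surely $X$ never visits $N$ and $t\mapsto f(X_t)$ is right-continuous. An excessive function of $X^U$ that is finite a.e. on $U$ is finite q.e. on $U$.

**(F4) Projection** [FOT, Theorem 4.3.1]. For $f\in\mathcal F$ and $\alpha>0$, the $\mathcal E_\alpha$-orthogonal projection of $f$ onto $\mathcal F^U$ is $\mathbf 1_U(f-H_\alpha f)$.

Facts (F2) and (F4) give at once
$$\mathcal E_\alpha(f,R_\alpha k)=(k,f-H_\alpha f)\qquad(f\in\mathcal F,\ k\in L^2(U)). \tag{2}$$

Finally, set
$$I(v,g)=\iint_{U\times E}v(x)g(y)\,J(dx,dy),$$
$$u^*=|u|\mathbf 1_{E\setminus V},\qquad M=\sup_V|u|,\qquad T=I(1,u^*).$$
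The hypotheses on $u$ say that $M$ and $T$ are finite.

## 3. Three lemmas

**Lemma 1.** *If $k\ge0$ is bounded and $g\ge0$ vanishes on $\overline U$, then*
$$(k,H_\alpha g)=I(R_\alpha k,g). \tag{3}$$
*Consequently,*
$$\alpha(1,H_\alpha u^*)\le T,\qquad\text{and}\qquad \mathbf E_x|u(X_\tau)|<\infty\ \text{ for q.e. }x\in U. \tag{4}$$

*Proof.* First let $g\in\mathcal C(E\setminus\overline U)$. Then $g$ and $R_\alpha k$ have disjoint supports, so (1) gives $\mathcal E_\alpha(g,R_\alpha k)=-I(R_\alpha k,g)$. By (2), the same number equals $-(k,H_\alpha g)$.

Each side of (3) is the integral of $g$ against a positive measure on $E\setminus\overline U$. We have shown that these two measures give the same finite integral to every cutoff. Shrinking the cutoffs shows that they are finite and equal on compact sets. Hence they coincide, which proves (3).

Taking $k=\alpha$ gives the first part of (4), since $\alpha R_\alpha1\le1$. Next take $k=\rho_1$. By the Markov property,
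$$R_\alpha\rho_1(x)\le\mathbf E_x\Big[\int_0^\tau e^{-(\tau-t)}dt;\ \tau<\infty\Big]\le1,$$
so $(\rho_1,H_\alpha u^*)\le T$. Letting $\alpha\downarrow0$ gives $(\rho_1,h)\le T$, where $h(x)=\mathbf E_x[u^*(X_\tau)]$.

Thus $h<\infty$ a.e. on $\{\rho_1>0\}$. Where $\rho_1=0$, we have $\tau=\infty$ a.s. and so $h=0$. The function $h$ is excessive for $X^U$, because
$$\mathbf E_x[h(X_t);t<\tau]=\mathbf E_x[u^*(X_\tau);t<\tau]\uparrow h(x)\qquad(t\downarrow0).$$
By (F3), $h$ is finite q.e. Since $|u|\le M+u^*$, this proves (4). ∎

**Lemma 2.** *Suppose $u\in\mathcal F^D_{\rm loc}$. Then $\mathcal E(u,v)=0$ for all $v\in\mathcal C(U)$ if and only if, for every $\alpha>0$,* (R) *holds a.e. on $U$.*

*Proof.* Choose a bounded $f\in\mathcal F$ with $f=u$ on $V$, by truncating a local representative and modifying it on a set of zero capacity. Then $g=u-f$ vanishes on $V$. If $\psi\in\mathcal C(V)$ is a cutoff for $\overline U$, then (1) gives $J(U\times(E\setminus V))\le\mathcal E(\psi,\psi)$. Hence
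$$I(1,|g|)\le T+\|f\|_\infty\,\mathcal E(\psi,\psi)<\infty.$$
We may therefore define, for bounded $v\in\mathcal F^U$,
$$\Lambda(v)=\mathcal E(f,v)-I(v,g). \tag{5}$$

For $v\in\mathcal C(U)$, substitute $u=f+g$ in the definition of $\mathcal E(u,v)$. The function $g$ contributes only to the jump term, where its integrand is $-v(x)g(y)-v(y)g(x)$. So all the integrals converge absolutely, and $\mathcal E(u,v)=\Lambda(v)$.

For bounded $k$, apply (2) to $f$, and apply (3) to the positive and negative parts of $k$ and $g$. Since $R_\alpha$ is symmetric and $f=u$ on $U$,
$$\begin{aligned}\Lambda(R_\alpha k)&=(k,f-H_\alpha f)-\alpha(f,R_\alpha k)-(k,H_\alpha g)\\&=(k,\;u-\alpha R_\alpha u-H_\alpha u).\end{aligned} \tag{6}$$
Thus (R) holds a.e. for all $\alpha$ if and only if $\Lambda$ vanishes on
$$\mathcal R=\{R_\alpha k:\alpha>0,\ k\text{ bounded}\}.$$

It remains to see that $\Lambda$ vanishes on $\mathcal R$ if and only if it vanishes on $\mathcal C(U)$. By (5) and dominated convergence, $\Lambda(v_n)\to\Lambda(v)$ whenever the $v_n$ are uniformly bounded and converge to $v$ both in $\mathcal E_1$-norm and q.e. By (F1) and (F2), every element of $\mathcal R$ is such a limit of elements of $\mathcal C(U)$. Conversely, every $v\in\mathcal C(U)$ is such a limit of a subsequence of $nR_nv\in\mathcal R$. ∎

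**Lemma 3.** *Suppose that, for every $\alpha>0$,* (R) *holds q.e. on $U$. If $\phi\in\mathcal C(U)$ and $|\phi|\le1$, then $\phi u$ is a quasi-continuous element of $\mathcal F^U$, and*
$$\mathcal E(\phi u,\phi u)\le M^2\mathcal E(\phi,\phi)+MT.$$

*Proof.* The finite measure $\sigma(dx,dy)=\alpha^2m(dx)R_\alpha(x,dy)$ on $U\times U$ is symmetric. Expanding the square shows that, for every bounded $w$ on $U$,
$$Q_\alpha(\phi w)=\tfrac12\iint w(x)w(y)(\phi(x)-\phi(y))^2\,d\sigma+\alpha(\phi^2w,\ w-\alpha R_\alpha w). \tag{7}$$
On $U$ we have $|u|\le M$, and (R) gives
$$|u-\alpha R_\alpha u|=|H_\alpha u|\le M(1-\alpha R_\alpha1)+H_\alpha u^*\quad\text{q.e.}$$
Compare (7) for $w=u$ with (7) for $w=1$, and use (4):
$$Q_\alpha(\phi u)\le M^2Q_\alpha(\phi)+M\alpha(1,H_\alpha u^*)\le M^2\mathcal E(\phi,\phi)+MT.$$
By (F2), $\phi u$ has a quasi-continuous version $f\in\mathcal F^U$ satisfying the stated bound.

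It remains to check that $\phi u=f$ q.e. on $U$. By (F1) and (F2), $nR_n(\phi u)\to f$ q.e. along a subsequence. On the other hand, $\tau>0$ a.s., so (4) and dominated convergence give $nR_nu=u-H_nu\to u$ q.e. on $U$. Moreover, since $\phi$ is continuous and $X$ is right-continuous,
$$|nR_n(\phi u)(x)-\phi(x)\,nR_nu(x)|\le M\,\mathbf E_x\int_0^\infty ne^{-nt}|\phi(X_t)-\phi(x)|\,dt\longrightarrow0.$$
Hence $nR_n(\phi u)\to\phi u$ q.e. on $U$. ∎

## 4. Proof of the theorem

Every $U\Subset D$ admits a $V$ with $U\Subset V\Subset D$, so the lemmas apply to it. Put $Y_t=u(X_{t\wedge\tau})$. By (4), for q.e. $x\in U$,
$$\sup_t|Y_t|\le M+|u(X_\tau)|\in L^1(\mathbf P_x). \tag{8}$$
For these $x$, Fubini's theorem gives
$$\int_0^\infty\alpha e^{-\alpha t}\,\mathbf E_x[Y_t]\,dt=\alpha R_\alpha u(x)+H_\alpha u(x). \tag{9}$$

**Harmonicity implies (W).** For q.e. $x\in U$ we have $\mathbf E_x[Y_t]=u(x)$ for all $t$. By (9), (R) holds q.e. on every $U\Subset D$. Any compact subset of $D$ lies in such a $U$ and has a cutoff in $\mathcal C(U)$, so Lemma 3 gives $u\in\mathcal F^D_{\rm loc}$. Every $v\in\mathcal C(D)$ belongs to $\mathcal C(U)$ for some $U\Subset D$, so Lemma 2 gives $\mathcal E(u,v)=0$.

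**(W) implies harmonicity.** Since $u$ agrees q.e. on $U$ with an element of $\mathcal F$, (F3) shows that $Y$ is $\mathbf P_x$-a.s. right-continuous for q.e. $x\in U$. By (8), the function $t\mapsto\mathbf E_x[Y_t]$ is then bounded and right-continuous for q.e. $x$.

Such a function is determined by its Laplace transform at the positive integers: substitute $r=e^{-t}$ and use the Weierstrass approximation theorem. Lemma 2 and (9) therefore give an $m$-null Borel set $N\subset U$ such that
$$\mathbf E_y[Y_t]=u(y)\qquad\text{for all }y\in U\setminus N,\ t\ge0.$$

By (F2), $R_1\mathbf 1_N=0$ q.e. Fix $x\in U$ such that $R_1\mathbf 1_N(x)=0$, (8) holds, and $Y$ is $\mathbf P_x$-a.s. right-continuous. This excludes only a set of zero capacity. For Lebesgue-a.e. $s$ we have $\mathbf P_x(s<\tau,\ X_s\in N)=0$. For such $s$ and all $t\ge s$, the Markov property gives
$$\mathbf E_x[Y_t\mid\mathcal M_s]=\mathbf 1_{\{\tau\le s\}}Y_s+\mathbf 1_{\{s<\tau\}}\mathbf E_{X_s}[Y_{t-s}]=Y_s.$$
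Given arbitrary $0\le s<t$ and $A\in\mathcal M_s$, choose such times $s_j\downarrow s$ with $s_j<t$. By right-continuity and (8),
$$\mathbf E_x[Y_t;A]=\mathbf E_x[Y_{s_j};A]\longrightarrow\mathbf E_x[Y_s;A].$$
So $Y$ is a martingale, and it is uniformly integrable by (8). This proves (i).

**(M) implies harmonicity.** By (F3), from q.e. starting point $x\in U$ the process avoids the exceptional set in (M). The Markov property then gives $Y_t=\mathbf E_x[u(X_\tau)\mid\mathcal M_t]$, which is a uniformly integrable martingale.

**Harmonicity implies (M), under the hypothesis of (ii).** Let $q(x)=\mathbf P_x(\tau=\infty)$ for $x\in U$. The Markov property gives $q=R_1q$. By symmetry,
$$(q,\rho_1)=(q,1-R_11)=(q-R_1q,1)=0.$$
By hypothesis $\rho_1>0$ q.e., so $q=0$ a.e. Hence $q=R_1q=0$ q.e.

Let $B$ be nearly Borel with compact closure in $D$, and choose $U\Subset D$ containing $B$. For q.e. $x\in U$ we now know that $\tau_B\le\tau<\infty$ a.s. By (i) and (F3), the uniformly integrable martingale $Y$ is a.s. right-continuous. By optional stopping, $u(X_{\tau_B})=Y_{\tau_B}$ is integrable and has mean $u(x)$. This proves (ii). ∎

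## 5. Two complements

**Hypothesis (E) excludes some harmonic functions.** Let $E=[0,1]\times\{-1,0,1\}$, with Lebesgue measure on each interval. Let
$$\mathcal F=L^2(E),\qquad\mathcal E(f,f)=\sum_{i=\pm1}\int_0^1(f(s,i)-f(s,0))^2\,ds.$$
This form is regular. Its process keeps $s$ fixed, while $i$ jumps to each neighbouring value at rate one.

Take the compact open set $D=[0,1]\times\{0\}$. Put $u(s,i)=i\,s^{-1/2}$ for $s>0$, and $u(0,i)=0$. Then $u=0$ on $D$, and the integrals in (T) are at most $4$. The symmetry $i\mapsto-i$ shows that $u$ is harmonic in $D$.

For $U=V=D$, the function in (E) equals $s^{-1/2}$ a.e. on $D$. Since $\mathcal E(f,f)=2\|f\|_2^2$ on $\mathcal F^D$, we have $\mathcal F^D_e=L^2(D)$. So (E) fails, although our theorem applies.

**Essential local boundedness suffices.** Suppose that $u$ is only $m$-essentially bounded on each $U\Subset D$. Each of the three properties in the theorem then forces the same bound to hold q.e. on $U$.

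- Under (W), this follows from quasi-continuity.
- If $u$ is harmonic, uniform integrability and Fatou's lemma give $\mathbf E_x|u(X_\tau)|<\infty$ q.e. and justify (9). Hence $u=\lim_n nR_nu$ q.e. on $U$, and the bound follows from (F2).
- The proof that (M) implies harmonicity did not use boundedness.

By (F3) and the properties of (1), changing $u$ on a set of zero capacity affects neither (T) nor any of the three properties. The theorem therefore holds in this case too.
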